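\documentclass[oneside,a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{lem}[theo]{Lemma}
\newcommand{\XX}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\EE}{\mathcal E}
\newcommand{\Sq}{\mathcal S}
\newcommand{\bP}{\bar P}
\newcommand{\bw}{\bar w}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\un}{\mathbf 1}
\newcommand{\Pk}[1]{\mathbb P^{(#1)}}
\newcommand{\Ek}[1]{\mathbb E^{(#1)}}
\newcommand{\ns}[1]{\|#1\|_\star}
\DeclareMathOperator{\Tr}{Trace}

\begin{document}

\title[Optimal squeezing and exact intertwining]{Optimal squeezing and exact solutions\\
of intertwining equations\\ through random spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avena, Castell, Gaudilli\`ere and M\'elot used random spanning forests to intertwine,
approximately, a reversible Markov chain with a smaller one. We determine the worst
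expected squeezing of their solution, up to a universal factor, for every spectrum and
all values of the parameters. In their spectral gap regime our bound tends to $1$, where
theirs is of order $\sqrt m$. In that regime we also build solutions with a reversible
coarse-grained chain and squeezing close to $1$. They are exact for the resolvent kernels
in an explicit range, and have a second order error for the one-step kernel. An
eighteen-state example shows that this error cannot be removed.
\end{abstract}

\maketitle

\section{Main results, context and heuristics}

This paper asks how small the overlap and the error can be when a reversible Markov chain
is intertwined with a chain on fewer states. Avena, Castell, Gaudilli\`ere and M\'elot
\cite{ACGM} were led to this question by signal processing on graphs and by metastability.
Their main theorem bounds both quantities, in terms of the spectrum, for a solution built
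on the roots of a random forest. We first find the best possible spectral bound on the
overlap of this solution. We then ask whether, given a spectral gap, one can have almost
no overlap and no error at all. The answer is yes for one of their two equations and no
for the other.

\subsection{Intertwining equations}
Let $\LL$ be the generator of an irreducible Markov process $X$ on a set $\XX$ of size
$n\ge2$. It has jump rates $w(x,y)$ and is reversible with respect to a probability
measure $\mu$. Set $w(x)=\sum_{y\ne x}w(x,y)$, $\alpha=\max_x w(x)$ and
\[
L=-\LL,\qquad P=I-L/\alpha,\qquad K_{q'}=q'(q'+L)^{-1}\quad(q'>0).
\]
The two equations of \cite{ACGM} are
\begin{align}
\Lambda P&=\bP\Lambda,\label{eqP}\\
\Lambda K_{q'}&=\bP\Lambda.\label{eqK}
\end{align}
The unknowns are stochastic matrices $\Lambda$ and $\bP$, of sizes $m\times n$ and
$m\times m$. For an exact solution, the rows $\nu_x$ of $\Lambda$ are local equilibria
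between which the process jumps according to $\bP$; see \cite{DF} and
\cite[Proposition 6]{ACGM}.

\subsubsection*{Structure of the paper}
Sections \ref{s:not} and \ref{s:forest} introduce the notation. The three theorems are
stated in Section \ref{s:main} and placed in context in Section \ref{s:context}.
Section \ref{s:prelim} collects four lemmas, and each later section proves one theorem.

\subsection{Spectrum and squeezing}\label{s:not}
We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of
$\ell_2(\mu)$, and $\EE(f)=\langle f,Lf\rangle$. The eigenvalues of $L$ are
$0=\la_0<\la_1\le\dots\le\la_{n-1}$, and $V_m$ is the span of the first $m$
eigenfunctions. Set
\[
\sigma_m=\sum_{j<m}\la_j,\qquad \tau_m=\sum_{j\ge m}\frac1{\la_j}.
\]
Inequalities and absolute values of matrices are understood entrywise.

Let $\Gamma(x,y)=\sum_z\nu_x(z)\nu_y(z)/\mu(z)$. The \emph{squeezing} of $\Lambda$ is
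$\Sq(\Lambda)=\sqrt{\Tr\Gamma^{-1}}$, or $+\infty$ if $\Gamma$ is singular. For exact
solutions $\Sq(\Lambda)\ge1$, with equality only if the $\nu_x$ have disjoint supports
\cite[Proposition 1]{ACGM}.

\subsection{Random forests}\label{s:forest}
Give each rooted spanning forest, oriented towards its roots, a probability proportional
to $q^{\#\text{roots}}\prod_e w(e)$. Conditioned on having $m$ elements, its root set $R$
has a law that does not depend on $q$. By the matrix-tree theorem this law is
\[
\Pk m(R)=\frac{\det L_{R^c}}{a_m},\qquad\text{where}\quad
\sum_k a_kq^k=\prod_{j<n}(q+\la_j)
\]
and $L_{R^c}$ is the principal submatrix indexed by $R^c$. We use two known facts.
\begin{itemize}
\item[(F1)] Given the partition into trees, each root has law $\mu$ conditioned to its
tree \cite{AG}. Hence $\Pk m(x\in R)\ge\mu(x)$.
\item[(F2)] If $\mathcal A$ is an increasing event, then
$\Pk{m-1}(\mathcal A)\le\Pk m(\mathcal A)$ for $2\le m\le n$. Indeed the unconditioned
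root set is determinantal with kernel $K_q$ \cite{AG}, which is diagonally similar to a
symmetric positive contraction. Its law is therefore strongly Rayleigh, and such laws
have this property \cite[Proposition 3.5, Theorem 4.19]{BBL}.
\end{itemize}

\subsection{Main results}\label{s:main}
\subsubsection{Optimal squeezing of the forest solution}
The approximate solution of \eqref{eqP} in \cite[Theorem 3]{ACGM} takes
$\nu_x=K_{q'}(x,\cdot)$ for $x\in R$, and for $\bP$ the trace of $P$ on $R$. Define
\[
q_m=\frac{a_{m-1}}{a_m},\qquad
\beta_m=\max_{1\le k<n}\ \min\Big(\sqrt k\,q_m,\ \frac{\la_{n-k}}{\sqrt k}\Big).
\]

\begin{theo}\label{t1}
For this solution, every $1\le m\le n$ and every $q'>0$,
\begin{gather}
\Ek m[\Sq(\Lambda)]\le1+\frac{5\beta_m}{q'},\label{up}\\
\Ek m\Big[\sum_{x\in R}d_{TV}\big(\Lambda P(x,\cdot),\bP\Lambda(x,\cdot)\big)\Big]
\le\frac{q'm+q_m(n-m+1)}{\alpha}.\label{tv}
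\end{gather}
Conversely, for every list $0=\la_0<\la_1\le\dots\le\la_{n-1}$ and every $m$, there is an
irreducible reversible generator with this spectrum such that, for all $q'>0$,
\begin{equation}\label{low}
\Ek m[\Sq(\Lambda)]\ge\frac1{26}\Big(1+\frac{\beta_m}{q'}\Big).
\end{equation}
\end{theo}
\noindent{\it Proof:} See Section \ref{s:p1}.

\noindent{\it Comment:}
No bound that depends only on the spectrum, such as that of \cite{ACGM}, can improve
\eqref{up} by more than a factor $130$, whatever the spectrum, $m$ and $q'$.
Lemma \ref{l:forest} gives $q_m\le\sigma_m$, so $\beta_m\le\sqrt n\,\sigma_m$. Thus
\eqref{up} tends to $1$ as soon as $q'\gg\sqrt n\,\sigma_m$, with no gap assumption.
The bound of \cite{ACGM} is of order $\sqrt m$ when $\la_{m-1}\ll q\ll q'\ll\la_m$, and
its authors point out that it is not optimal. Inequality \eqref{tv} improves their error
bound $q'(n-m)/\alpha$ when $m\ll n$ and $q_m\ll q'$.

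\subsubsection{Exact solutions with almost minimal squeezing}
For a nonempty $R\subsetneq\XX$ let $\theta(R)=\Tr(L_{R^c})^{-1}$.

\begin{theo}\label{t2}
Let $2\le m<n$, and let $R$ have $m$ points and satisfy $\la_{m-1}\theta\le1/250$, where
$\theta=\theta(R)$. There are a stochastic matrix $\Lambda$ on $R\times\XX$, whose rows
have densities in $V_m$, and a probability measure $\bar\mu$ on $R$ such that:
\begin{enumerate}
\item $\Sq(\Lambda)\le1+50\,\la_{m-1}\theta$;
\item for every $0<q'\le1/(50\,\theta)$, Equation \eqref{eqK} holds exactly, with a
$\bar\mu$-reversible stochastic matrix $\bP_{q'}$ whose entries are all positive;
\item there is an irreducible $\bar\mu$-reversible stochastic matrix $\bP$ such that
$\sum_x(1-\bP(x,x))\le\sigma_m/\alpha$ and, for all $x\in R$,
\[
d_{TV}\big(\Lambda P(x,\cdot),\bP\Lambda(x,\cdot)\big)
\le170\,\la_{m-1}\theta\,\big(1-\bP(x,x)\big).
\]
\end{enumerate}
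Moreover, for any chain and any $T>0$, the roots of the forest satisfy
\begin{equation}\label{tail}
\Pk m\big(\theta(R)>T\big)\le3\tau_m/T+9\sigma_m\tau_m .
\end{equation}
In particular, if $\sigma_m\tau_m\le10^{-3}$, then (1)--(3) hold with
$\theta\le4\tau_m$ with probability at least $0.24$.
\end{theo}
\noindent{\it Proof:} See Section \ref{s:p2}.

\noindent{\it Comment:}
The gap regime of \cite{ACGM} requires that $\sum_{j\ge1}q\la_j/(q+\la_j)^2$ be small for
some $q\in[\la_{m-1},\la_m]$. This sum is at least
$(\sigma_m/q+q\tau_m)/4\ge\frac12\sqrt{\sigma_m\tau_m}$, so Theorem \ref{t2} covers the
whole regime. There, Theorem 3 of \cite{ACGM} bounds the squeezing by about $\sqrt m$,
and the total error in \eqref{eqP} by $q'(n-m)/\alpha$ with $q'\gg\la_{m-1}$. We obtain
\[
\text{squeezing}\le1+200\,\la_{m-1}\tau_m,\qquad
\text{total error}\le680\,\sigma_m\tau_m\,\la_{m-1}/\alpha .
\]
The error is now small even compared with the jump probabilities of $\bP$.
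Theorem 5 of \cite{ACGM} gives exact solutions of \eqref{eqK}, but assumes finite
squeezing and bounds neither the squeezing nor the range of $q'$.

\subsubsection{Obstructions}
Consider the $18$ oriented edges $(u,v)$ of the complete bipartite graph $K_{3,3}$. Let
$\LL_\eps$ jump from $(u,v)$ to each $(u,v')$, $v'\ne v$, at rate $1/3$, and to $(v,u)$ at
rate $\eps$. We will see that $\la_1,\dots,\la_5$ are of order $\eps$ and that
$\la_6\ge1$.

\begin{theo}\label{t3}
\begin{enumerate}
\item Let $Q$ be either of the kernels $P$ and $K_2$ of $\LL_\eps$. There is $c>0$ such
that, for $0<\eps<c$, all stochastic matrices $\Lambda$, $\bP$ with $m=6$,
$\Sq(\Lambda)\le1+c$ and $\min_x\bP(x,x)\ge9/10$ satisfy
\[
\sum_xd_{TV}\big(\Lambda Q(x,\cdot),\bP\Lambda(x,\cdot)\big)\ge c\,\eps^2 .
\]
\item For all $\kappa,\delta>0$ there is a reversible chain with $\la_1/\la_2<\delta$ and
$|\la_1\tau_2-\kappa|<\delta$ for which any two probability measures with densities in
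$V_2$ have $\Sq(\Lambda)^2\ge(1+e^{\la_1\tau_2})/2$.
\end{enumerate}
\end{theo}
\noindent{\it Proof:} See Section \ref{s:p3}.

\noindent{\it Comment:}
The condition on $\bP(x,x)$ says that the six states are metastable. It holds for the
matrix of Theorem \ref{t2}(3), and it excludes quotients by symmetries that carry fast
modes. For $\LL_\eps$, Theorem \ref{t2} gives an error $O(\eps^2)$ in \eqref{eqP}, and
part (1) shows that this order is optimal. Since $\tau_6\le12$, part (1) also shows that
the range $q'\le1/(200\tau_m)$ cannot be extended, in general, to $q'\le24/\tau_m$.
Part (2) shows that the term $\la_{m-1}\tau_m$ in the squeezing has the right order, and
that $\la_{m-1}\ll\la_m$ alone is not a sufficient hypothesis. We do not know whether
$\sigma_m\tau_m\ll1$ can be weakened to $\la_{m-1}\tau_m\ll1$ by a better choice of $R$.
The two products differ by a factor at most $m-1$.

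\subsection{Earlier work and heuristics}\label{s:context}
The sequel \cite{ACGM2} bounds the norm of a right inverse of $\Lambda$ by the largest
rate of the trace process. We use the same right inverse for \eqref{up}. Kurtz and Swanson
\cite{KS} couple a diffusion to a finite chain through an exact intertwining, and ask
whether the chain can be made to track the wells; they treat the one-dimensional double
well. Theorem \ref{t3}(1) is an obstruction to a finite-state form of that question. In a
small-noise setting, Berglund \cite{Be} maps the law of an accelerated trace process
linearly onto that of a finite chain. Fornace and Lindsey \cite{FL} control the
compression of a reversible chain onto $R$ by a Nystr\"om error of the same kind as
$\theta(R)$. Their reduced chain, which is our $-A$ below and goes back to milestoning
\cite{SNLSV}, approximates the dynamics but is not exactly intertwined with them.

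Several tools are borrowed. The expansion of slow eigenfunctions around committors is in
the spirit of \cite{BEGK}. The identities of Lemma \ref{l:forest} are of a kind standard
in volume sampling \cite{DRVW}, and related ones appear in \cite{AG,ACGM2}. We also use
L\"owdin's symmetric orthonormalization, a matrix algebra with off-diagonal decay as in
\cite{Ja}, and matrices with prescribed spectrum of Soules' type \cite{So}.

The following heuristic, which the proofs do not use, explains the contrast between the
two equations. In a localized basis of $V_m$, the operator $\LL$ looks like a generator
with rate matrix $\Omega$, plus a correction of size $\theta\Omega^2$. The correction can
make the rate between two non-adjacent wells negative. Passing to the resolvent adds
$\Omega^2/q'$, which restores positivity when $q'\theta$ is small.

\section{Preliminary results}\label{s:prelim}

\subsection{A dual formula for the squeezing}
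Let $\un_x$ be the indicator of $x$.

\begin{lem}\label{l:dual}
$\Sq(\Lambda)^2=\sum_x\min\{\|g\|^2:\Lambda g=\un_x\}$, with $\min\emptyset=+\infty$.
\end{lem}
\begin{proof}
If $\Gamma$ is singular, some $\un_x$ is not in the range of $\Lambda$. Otherwise the
solution of least norm is $g=\sum_y\Gamma^{-1}(y,x)\,\nu_y/\mu$, and
$\|g\|^2=\Gamma^{-1}(x,x)$.
\end{proof}

\subsection{Committors}
Fix a nonempty $R\subset\XX$. For $x\in R$, let $h_x(z)$ be the probability that $X$,
started from $z$, enters $R$ at $x$. Let $h$ be the $\XX\times R$ matrix with columns
$h_x$. Let $G$ be $(L_{R^c})^{-1}$ padded with zeros, so that $\theta=\Tr G$. Every
function splits as
\begin{equation}\label{split}
f=h(f|_R)+GLf ,
\end{equation}
and the two terms are orthogonal for $\EE$. Since $G$ is self-adjoint and positive
semidefinite, its operator norm is at most $\theta$. Hence
\begin{equation}\label{poinc}
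\|u\|^2\le\theta\,\EE(u)\quad\text{if }u|_R=0,\qquad\text{and}\qquad
\la_{|R|}\ge1/\theta\quad\text{if }R\neq\XX ,
\end{equation}
the second inequality by the min-max principle.

The function $Lh_x$ vanishes outside $R$. The matrix $\bar L(x,y)=Lh_y(x)$, $x,y\in R$, is
minus the generator of the trace of $X$ on $R$. With $\bw(x)=\bar L(x,x)$ we have
$\bw(x)\le w(x)$ and $\EE(h_x)=\mu(x)\bw(x)$.

Let $\hat\mu(x)=\langle h_x,\un\rangle$. This is a probability measure on $R$, and
$\|h_x\|^2\le\hat\mu(x)$. A star denotes adjoints with respect to $\ell_2(\hat\mu)$ and
$\ell_2(\mu)$. Thus $h^*f(x)=\langle h_x,f\rangle/\hat\mu(x)$, and $h^*$ is stochastic.
By Jensen's inequality, $h$ is a contraction. Set
\[
A=h^*Lh,\qquad M_k=h^*G^kh\quad(k\ge0).
\]
Since $A(x,y)=\mu(x)\bar L(x,y)/\hat\mu(x)$, the matrix $-A$ is an irreducible
$\hat\mu$-reversible generator.

\begin{lem}\label{l:comm}
Let $|R|=m<n$.
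\begin{enumerate}
\item $0\le Gh\le\theta h$. In particular $G\un\le\theta$ and $0\le M_k\le\theta^kM_0$.
\item $|I-M_0|\le\theta|A|$.
\item If $\la_{m-1}\theta<1$, then $A(x,x)\le\la_{m-1}/(1-\la_{m-1}\theta)^2$ for all
$x\in R$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $y\notin R$, let $p(z,y)$ be the probability of visiting $y$ before $R$, starting
from $z$. Then $G(z,y)=p(z,y)G(y,y)$ and $p(z,y)h_x(y)\le h_x(z)$. Hence
$G(z,y)h_x(y)\le G(y,y)h_x(z)$, and we sum over $y$.

(2) Let $x\ne y$ in $R$. On $R^c$ we have $h_x=G\,w(\cdot,x)$, and on $R$ we have
$h_xh_y=0$. By (1) and reversibility,
\[
\langle h_x,h_y\rangle=\sum_{z\notin R}\mu(z)w(z,x)\,Gh_y(z)
\le\theta\mu(x)\sum_{z\ne x}w(x,z)h_y(z)=-\theta\mu(x)\bar L(x,y).
\]
So $0\le M_0(x,y)\le\theta|A(x,y)|$. The diagonal follows because the rows of $I-M_0$ and
of $A$ sum to zero.

(3) For $f\in V_m$, \eqref{split} gives $(1-\la_{m-1}\theta)\|f\|\le\|h(f|_R)\|$.
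Restriction from $V_m$ to $\mathbb R^R$ is thus injective, hence bijective. Take $f\in V_m$
with $f|_R=\un_x$. Then
\[
\hat\mu(x)A(x,x)=\EE(h_x)\le\EE(f)\le\la_{m-1}\|f\|^2
\le\frac{\la_{m-1}\hat\mu(x)}{(1-\la_{m-1}\theta)^2}.\qedhere
\]
\end{proof}

\subsection{Fast states and large eigenvalues}
\begin{lem}\label{l:third}
Let $-B$ be a generator, reversible with respect to $\pi$, and let $U$ be a set of states
where $B(x,x)>0$. There is a space of functions supported in $U$, of dimension at least
$|U|/3$, on which
$\langle f,Bf\rangle_\pi\ge\frac12\sum_x\pi(x)B(x,x)f(x)^2$.
\end{lem}
\begin{proof}
Let $\mathcal D(f)=\sum_x\pi(x)B(x,x)f(x)^2$. From $(a-b)^2\le2a^2+2b^2$ we get
$0\le\langle f,Bf\rangle_\pi\le2\mathcal D(f)$. On functions supported in $U$, the
eigenvalues of the first form relative to $\mathcal D$ thus lie in $[0,2]$. Their mean is
$1$, as the two forms have the same diagonal. If a fraction $r$ of them are at least
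$1/2$, then $1\le2r+(1-r)/2$, so $r\ge1/3$.
\end{proof}

\subsection{Adding and removing a root}
\begin{lem}\label{l:forest}
For any function $\phi$ of subsets of $\XX$ and any $x\in\XX$,
\begin{align}
\Ek m\big[\bw(x)\,\phi(R\setminus x)\,;\,x\in R\big]
&=q_m\,\Ek{m-1}\big[\phi(R)\,;\,x\notin R\big]&&(m\ge2),\label{down}\\
\Ek m\big[\theta(R)\,\phi(R)\big]
&=\frac{a_{m+1}}{a_m}\,\Ek{m+1}\Big[\sum_{y\in R}\phi(R\setminus y)\Big]&&(m<n).\label{upid}
\end{align}
Moreover $q_m\le\sigma_m$ and $a_{m+1}/a_m\le\tau_m$.
\end{lem}
\begin{proof}
Schur's formula gives $\bw(x)\det L_{R^c}=\det L_{(R\setminus x)^c}$ for $x\in R$.
Cramer's rule gives $G(y,y)\det L_{R^c}=\det L_{(R\cup y)^c}$ for $y\notin R$. Summing
over $R$ yields the two identities.

Next, $a_m$ is the sum of $\prod_{j\in J}\la_j$ over the index sets $J$ of size $n-m$. A
set of size $n-m+1$ contains an index $j<m$, whence $a_{m-1}\le\sigma_ma_m$. A set of size
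$n-m-1$ misses an index $j\ge m$, whence $a_{m+1}\le\tau_ma_m$.
\end{proof}

\section{Proof of Theorem \ref{t1}}\label{s:p1}
Here $\Lambda g=\un_x$ if and only if $g=(I+L/q')f$ with $f|_R=\un_x$. Write
$\beta=\beta_m$. If $m=1$, then $\bw$, $q_m$ and $\beta$ all vanish.

\subsection{Total variation estimate}
We have $\bP=I-\bar L/\alpha$ and $K_{q'}L=q'(I-K_{q'})$. Hence row $x$ of
$\alpha(\Lambda P-\bP\Lambda)$ is
\[
q'(\nu_x-\delta_x)+\sum_{y\ne x}|\bar L(x,y)|\,(\nu_x-\nu_y).
\]
Its $\ell_1$ norm is at most $2q'+2\bw(x)$. By \eqref{down},
$\Ek m\sum_{x\in R}\bw(x)=q_m(n-m+1)$. This proves \eqref{tv}.

\subsection{Upper bound on the squeezing}
Take $f=h_x$ in Lemma \ref{l:dual}. Since $\sum_x\|h_x\|^2\le1$, Minkowski's inequality
gives $\Sq(\Lambda)\le1+Y/q'$, where
\[
Y^2=\sum_{x\in R}\|Lh_x\|^2=\sum_{y\in R}\mu(y)\sum_{x\in R}\bar L(y,x)^2
\le2\sum_{y\in R}\mu(y)\bw(y)^2 .
\]
Also $Y\le\la_{n-1}$. If $m=1$, then $Y=0$, so assume $m\ge2$.

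Let $k$ be the least positive integer with $\sqrt k\,q_m>\beta$. By the definition of
$\beta$, either $k\ge n$ or $\la_{n-k}\le\sqrt k\,\beta$. In both cases at most $k-1$
eigenvalues exceed $\sqrt k\,\beta$. If $k=1$, then $Y\le\beta$ and we are done.

If $k\ge2$, then $\sqrt{k-1}\,q_m\le\beta$ and $\sqrt k\,q_m\le\sqrt2\,\beta$. Let
$U=\{y:w(y)>2\sqrt k\,\beta\}$. Lemma \ref{l:third} applied to $L$, and the min-max
principle, give $|U|\le3(k-1)$. Since $\bw\le w$,
\[
\frac Y{\sqrt2}\le\Big(2\sqrt k\,\beta\sum_{y\in R}\mu(y)\bw(y)\Big)^{1/2}
+\sum_{y\in R\cap U}\sqrt{\mu(y)}\,\bw(y).
\]
By \eqref{down}, $\Ek m[\bw(y);y\in R]\le q_m$ for each $y$. The inequalities of Jensen
and Cauchy--Schwarz then give
\[
\Ek m[Y]\le\sqrt2\Big(\big(2\sqrt k\,\beta q_m\big)^{1/2}+q_m\sqrt{|U|}\Big)
\le\sqrt2\,(2^{3/4}+\sqrt3)\,\beta\le5\beta .
\]

\subsection{Lower bound on the squeezing}
Let $k$ attain the maximum that defines $\beta$. Take $\XX=\{1,\dots,n\}$ and
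$U=\{n-k,\dots,n-1\}$. Choose a positive probability measure $\mu$ with $\mu(n)\ge1/2$ and
$\mu(x)=1/(4k)$ on $U$. Let $\Pi_j$ be the orthogonal projection on the functions with
mean zero supported in $I_j=\{j,\dots,n\}$, and set
\[
L=\sum_{j=1}^{n-1}(\la_j-\la_{j-1})\,\Pi_j .
\]
The $\Pi_j$ are nested and have rank $n-j$, so $L$ has the prescribed spectrum. Moreover
$-L$ is a $\mu$-reversible generator, with positive rates
\[
w(z,x)=\mu(x)\sum_{j\le\min(z,x)}\frac{\la_j-\la_{j-1}}{\mu(I_j)} .
\]

Suppose that $n\in R$. If $\Lambda g=\un_n$, then
$1=K_{q'}g(n)\le\|g\|/\sqrt{\mu(n)}$. By Lemma \ref{l:dual} and (F1),
\begin{equation}\label{one}
\Ek m[\Sq(\Lambda)]\ge2^{-3/2}.
\end{equation}
This settles the case $m=1$, so assume $m\ge2$.

Suppose in addition that $x\in R\cap U$. Then $\bw(x)\ge w(x,n)\ge\la_{n-k}/2$. For
$z\notin R$ we have $w(z,x)\le2\mu(x)w(z,n)$. Applying $G$ gives
$h_x\le2\mu(x)h_n\le2\mu(x)$ on $R^c$. Therefore
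$\|h_x\|^2\le\mu(x)+4\mu(x)^2\le2\mu(x)$. For any $f$ with $f|_R=\un_x$ we have
$\langle Lf,h_x\rangle=\mu(x)\bw(x)$, and so
\[
\|(I+L/q')f\|\ge\frac{\|Lf\|}{q'}\ge\frac{\mu(x)\bw(x)}{q'\|h_x\|}
\ge\frac{\bw(x)}{q'\sqrt{8k}} .
\]
Let $Z=\max_{x\in R\cap U}\bw(x)$ if $n\in R$ and $R\cap U\neq\emptyset$, and $Z=0$
otherwise. We have shown that $\Sq(\Lambda)\ge Z/(q'\sqrt{8k})$.

By (F1), one of the events
\[
\mathcal A_0=\{n\in R,\ R\cap U=\emptyset\},\qquad
\mathcal A_1=\{n\in R,\ R\cap U\ne\emptyset\}
\]
has probability at least $1/4$ under $\Pk{m-1}$. If it is $\mathcal A_0$, then
\eqref{down} gives
\[
\Ek m[Z]\ge\sum_{x\in U}\Ek m\big[\bw(x)\,;\,x\in R,\ R\setminus x\in\mathcal A_0\big]
\ge kq_m/4 .
\]
If it is the increasing event $\mathcal A_1$, then (F2) gives
$\Ek m[Z]\ge\la_{n-k}/8$. In both cases
$\Ek m[\Sq(\Lambda)]\ge\beta/(8\sqrt8\,q')$. Together with \eqref{one} and
$2^{3/2}+8\sqrt8<26$, this proves \eqref{low}. \qed

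\section{Proof of Theorem \ref{t2}}\label{s:p2}
In Sections \ref{s:norm} to \ref{s:concl} we multiply $L$ and $q'$ by $\theta$. This
changes neither $P$ nor $K_{q'}$, and lets us assume $\theta=1$. Then
$\la:=\la_{m-1}\le0.004$, and Lemma \ref{l:comm}(3) gives $A(x,x)\le0.005$.

\subsection{A norm that controls every entry}\label{s:norm}
Let $s=0.035$ and $\hat K=s(s+A)^{-1}$. This matrix is stochastic and self-adjoint, and
its entries are positive. For a matrix $B$ on $R\times R$, define
\[
\ns B=\min\{c\ge0:\ |B|\hat K\le c\hat K\ \text{ and }\ \hat K|B|\le c\hat K\}.
\]
This is a submultiplicative norm with $\ns I=1$. It is monotone in $|B|$, and
$\ns{B^*}=\ns B$. Applying the first inequality to $\un$ gives $|B|\un\le\ns B\un$, so the
norm dominates the spectral radius.

We have $|A|\le0.01\,I-A$ and $-A\hat K=-\hat KA=s(\hat K-I)\le s\hat K$. With
Lemma \ref{l:comm}, this yields
\begin{equation}\label{norms}
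\ns A\le0.045,\qquad\ns{I-M_0}\le0.045,\qquad\ns{M_k}\le1.045 .
\end{equation}

\subsection{The slow eigenspace}
Consider the map
\[
\Theta(B)=A+(I-M_0)B-\sum_{k\ge1}M_kB^{k+1}.
\]
If $\ns{B-A}\le0.005$, then $\ns B\le0.05$, and \eqref{norms} gives
\[
\ns{\Theta(B)-A}\le0.045\times0.05+1.045\times\frac{0.05^2}{0.95}=0.005 .
\]
By Brouwer's theorem, $\Theta$ has a fixed point $B$ with $\ns{B-A}\le0.005$. It satisfies
$A=\sum_{k\ge0}M_kB^{k+1}$. Set
\[
F=\sum_{k\ge0}G^khB^k .
\]
The series converges because $|G^khB^k|\le h|B|^k$. We have $F=h+GFB$, and the rows of $F$
indexed by $R$ form the identity matrix.

We claim that $LF=FB$. The rows of $LF-FB$ indexed by $R^c$ vanish, since $F=h+GFB$. Also
$h^*LG=(GLh)^*=0$, so
\[
h^*(LF-FB)=A-\sum_{k\ge0}M_kB^{k+1}=0 .
\]
As $h^*$ is injective on functions supported in $R$, the claim follows.

The range of $F$ is thus an invariant space of dimension $m$, on which the eigenvalues of
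$L$ are at most $0.05$. By \eqref{poinc}, $\la_m\ge1$. So this range is $V_m$. It contains
the constants, and restricting to $R$ shows that $F\un=\un$.

\subsection{Orthonormalization}
Let $W=F^*F=\sum_{k,l\ge0}(B^*)^kM_{k+l}B^l$. By \eqref{norms},
\[
\ns{W-I}\le0.045+1.045\,(0.95^{-2}-1)\le0.158 .
\]
The binomial series gives $\ns{W^{\pm1/2}-I}\le0.842^{-1/2}-1\le0.09$. Set
\[
J=FW^{-1/2},\qquad C=W^{1/2}BW^{-1/2},\qquad v=J^*\un=W^{1/2}\un .
\]
Then $J$ is an isometry from $\ell_2(\hat\mu)$ onto $V_m$, and $LJ=JC$. So $C$ is
self-adjoint, with eigenvalues $\la_0,\dots,\la_{m-1}$. Moreover $Cv=0$, $v\ge0.91$, and
$\bar\mu=\hat\mu v^2$ is a probability measure. Finally
\begin{equation}\label{CA}
\ns{C-A}\le0.005+0.05\,(1.09^2-1)\le0.015 .
\end{equation}

\subsection{Positivity}
Let $q_0=0.02$ and $0<q'\le q_0$. Write
\[
(q'+C)\hat K=s(I-M),\qquad M=s^{-1}\big((s-q')I-(C-A)\big)\hat K .
\]
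Since $s-q'\ge0.015$, Inequality \eqref{CA} says that $M\ge0$. The positive row vector
$\pi=\hat\mu v$ satisfies $\pi C=0$, so $s\pi(I-M)=q'\pi\hat K>0$. The spectral radius of
$M$ is therefore less than $1$, and
\begin{equation}\label{pos}
(q'+C)^{-1}=s^{-1}\hat K\sum_{k\ge0}M^k
\end{equation}
has positive entries.

Next, $|J-h|\le hN$ with $N=\sum_{k\ge1}|B|^k|W^{-1/2}|+|W^{-1/2}-I|$. Since
$\ns N\le1.09/19+0.09<1$, we get $J\hat K\ge h(\hat K-N\hat K)\ge0$. By \eqref{pos},
\begin{equation}\label{pos2}
K_{q_0}J=q_0J(q_0+C)^{-1}\ge0 .
\end{equation}

\subsection{The solution}\label{s:concl}
Let $D$ be the diagonal matrix with entries $v(x)$, and define
\[
\Lambda=D^{-1}J^*K_{q_0},\qquad\tilde C=D^{-1}CD,\qquad
\bP_{q'}=q'(q'+\tilde C)^{-1}.
\]
By \eqref{pos2} and the definition of $v$, the matrix $\Lambda$ is stochastic, and its
rows have densities in $V_m$. We have $\Lambda L=\tilde C\Lambda$, hence
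$\Lambda K_{q'}=\bP_{q'}\Lambda$. The matrix $\tilde C$ is self-adjoint in
$\ell_2(\bar\mu)$ and $\tilde C\un=0$. With \eqref{pos}, this proves (2).

The function $g_x=v(x)(I+L/q_0)J\un_x$ satisfies $\Lambda g_x=\un_x$ and
$\|g_x\|^2\le(1+\la/q_0)^2\bar\mu(x)$. Lemma \ref{l:dual} gives (1).

For (3), let $\bar C=q_0(I-\bP_{q_0})$ and $\bP=I-\bar C/\alpha$. Then $-\bar C$ is an
irreducible $\bar\mu$-reversible generator. The eigenvalues of $\bar C$ are
$q_0\la_j/(q_0+\la_j)\le\la_j$, $j<m$. Hence $\bar C(x,x)\le\la$ and
$\Tr\bar C\le\sigma_m$. For $y\notin R$ we have $1=\theta\ge G(y,y)\ge1/\alpha$. So
$\la\le\alpha/250$, and $\bP$ is stochastic.

The rows of $\bar C/q_0$ have $\ell_1$ norm at most $100\la\le0.4$. Since
$\tilde C=\bar C(I-\bar C/q_0)^{-1}$, we obtain
\[
\Lambda P-\bP\Lambda=\frac1\alpha(\bar C-\tilde C)\Lambda
=-\frac{\bar C}\alpha\sum_{k\ge1}\Big(\frac{\bar C}{q_0}\Big)^k\Lambda .
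\]
Row $x$ of this matrix has $\ell_1$ norm at most $2(1-\bP(x,x))\cdot100\la/0.6$. This
proves (3).

\subsection{Tail estimate}
We return to the original time scale. Fix a set $R$ of $m+1$ points and $t>0$, and let
$U_t=\{y\in R:\theta(R\setminus y)<1/t\}$. We claim that
\begin{equation}\label{count}
|U_t|\le3+3\,\#\{j<m:\la_j\ge t/3\}.
\end{equation}
Assume that $U_t\ne\emptyset$, and let $h$, $\hat\mu$, $A$ refer to $R$. For $y\in U_t$,
let $G'$ be the Green matrix of $R\setminus y$. Then \eqref{split} gives
$h_y=\bw(y)G'\un_y$. By Lemma \ref{l:comm}(1),
\[
\hat\mu(y)=\mu(y)\bw(y)\,G'\un(y)\le\EE(h_y)/t ,
\]
that is, $A(y,y)\ge t$. Lemma \ref{l:third} provides a space of functions $c$ on $R$, of
dimension at least $|U_t|/3$, on which
\[
\|hc\|^2\le\sum_x\hat\mu(x)c(x)^2\le2\,\EE(hc)/t .
\]
A function $u$ that vanishes on $R$ vanishes on $R\setminus y$, so $\|u\|^2\le\EE(u)/t$
by \eqref{poinc}. Since $\EE(u+hc)=\EE(u)+\EE(hc)$, the Cauchy--Schwarz inequality gives
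$\|u+hc\|^2\le3\,\EE(u+hc)/t$. These functions form a space of dimension at least
$n-m-1+|U_t|/3$. So at least that many eigenvalues of $L$ are $\ge t/3$, which proves
\eqref{count}.

Now apply \eqref{upid} with $\phi(R)=\theta(R)^{-1}\un_{\{\theta(R)>T\}}$. Using
$a_{m+1}/a_m\le\tau_m$ and \eqref{count},
\begin{align*}
\Pk m\big(\theta(R)>T\big)
&\le\tau_m\,\Ek{m+1}\Big[\sum_{y\in R}\min\Big(\frac1T,\frac1{\theta(R\setminus y)}\Big)\Big]\\
&=\tau_m\,\Ek{m+1}\Big[\int_0^{1/T}|U_t|\,dt\Big]\le\tau_m\Big(\frac3T+9\sigma_m\Big).
\end{align*}
This is \eqref{tail}. For the last assertion, take $T=4\tau_m$ and note that
$4\la_{m-1}\tau_m\le4\sigma_m\tau_m\le1/250$. \qed

\section{Proof of Theorem \ref{t3}}\label{s:p3}

\subsection{The spectrum of $\LL_\eps$}
The measure $\mu$ is uniform and $\alpha=2/3+\eps$. The six sets $\{(u,\cdot)\}$ are called
wells. We have $L=(I-\Pi)+\eps(I-\iota)$, where $\Pi$ averages over wells and
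$\iota f(u,v)=f(v,u)$. The projection $I-\Pi$ has rank $12$, so $\la_6\ge1$.

For a function $g$ on the six vertices, set $g^-(u,v)=g(u)$ and $g^+(u,v)=g(v)$. Let $\chi$
be $+1$ on one side of $K_{3,3}$ and $-1$ on the other. Then $L\chi^-=2\eps\chi^-$. If $g$
has zero sum on each side, then
\[
Lg^-=\eps g^--\eps g^+,\qquad Lg^+=(1+\eps)g^+-\eps g^- .
\]
This gives an eigenfunction $g^-+\eta g^+$, where $\eta=O(\eps)$ does not depend on $g$.
Its eigenvalue is $\eps+\frac12-\frac12\sqrt{1+4\eps^2}$. For small $\eps$, therefore,
\[
\la_1=\dots=\la_4=\eps-\eps^2+O(\eps^4),\qquad\la_5=2\eps .
\]

Let $\psi_j$ be the eigenvalues of $I-Q$. They are $\la_j/\alpha$ if $Q=P$, and
$\la_j/(2+\la_j)$ if $Q=K_2$. In both cases $\psi_j\ge1/3$ for $j\ge6$, and
\begin{equation}\label{ratio}
\frac{\psi_1}{\psi_5-\psi_1}=1-b\eps+O(\eps^2),
\end{equation}
with $b=2$ for $P$ and $b=1$ for $K_2$.

Define an $18\times6$ matrix $F$ by $F\un=\un$, $F\chi=\chi^-$ and $Fg=g^-+\eta g^+$ for
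$g$ as above. Its range is $V_6$. As $\eps\to0$, it converges to $F_0:g\mapsto g^-$. We
have $(I-Q)F=FB$, where
\[
B=\psi_1I-\psi_1\frac{\un\un^t}6+(\psi_5-\psi_1)\frac{\chi\chi^t}6 .
\]

\subsection{Proof of part (1)}
Suppose that the statement fails. Then, along a sequence $\eps\to0$, there are stochastic
matrices $\Lambda$, $\bP$ with
\[
\Sq(\Lambda)\le1+o(1),\qquad\min_x\bP(x,x)\ge9/10,\qquad\Lambda Q-\bP\Lambda=o(\eps^2).
\]
We may assume that $\Lambda$ converges to some $\Lambda_0$.

We first identify $\Lambda_0$. If $e$ is a normalized eigenfunction of index $j\ge6$, then
$\big(\psi_j-(I-\bP)\big)\Lambda e\to0$. The rows of $I-\bP$ have $\ell_1$ norm at most
$1/5$, while $\psi_j\ge1/3$. So $\Lambda e\to0$, and $\Lambda_0$ annihilates the
orthogonal complement of the range of $F_0$. Its rows are thus mixtures of the uniform
measures on the wells, with stochastic weight matrix $T_0=\Lambda_0F_0$. Their Gram matrix
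is $\Gamma_0=6T_0T_0^t$. It is invertible because the squeezing stays bounded, and
\[
1\ge\Tr\Gamma_0^{-1}\ge\sum_x\frac1{\Gamma_0(x,x)}
=\sum_x\frac1{6\sum_uT_0(x,u)^2}\ge1 .
\]
Each row of $T_0$ is therefore a point mass, and $T_0$ is a permutation matrix. After
relabelling, $T=\Lambda F$ converges to $I$. Note that $T\un=\un$.

Multiplying the approximate equation by $F$ gives $\bP-I=-TBT^{-1}+o(\eps^2)$. Define
\[
\pi=\tfrac16\un^tT^{-1},\qquad y=T\chi,\qquad
z_j=\frac{(\chi^tT^{-1})_j}{6\pi_j}.
\]
Then $\pi_j\to1/6$, $y\to\chi$, $z\to\chi$, and
\begin{equation}\label{sums}
\sum_i\pi_i=\sum_i\pi_iy_iz_i=1 .
\end{equation}
For $i\ne j$,
\[
0\le\bP(i,j)=\pi_j\big(\psi_1-(\psi_5-\psi_1)y_iz_j\big)+o(\eps^2).
\]
Since $\psi_5-\psi_1$ is of order $\eps$, \eqref{ratio} shows that $y_iz_j\le t$ for all
$i\ne j$, where $t=1-b\eps+o(\eps)$. In particular $t<1$ eventually.

Let $d_i=y_iz_i/t$, which tends to $1$. If $i\ne j$ lie on the same side, then $y_iz_j$
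and $y_jz_i$ are positive, so $d_id_j\le1$. Label one side $\{1,2,3\}$ in such a way that
$d_1$ is the largest of the three values. If $d_1>1$, then $d_2,d_3\le1/d_1$, and
eventually
\[
\sum_{i=1}^3\pi_i(d_i-1)\le(d_1-1)\Big(\pi_1-\frac{\pi_2+\pi_3}{d_1}\Big)\le0 .
\]
If $d_1\le1$, the left-hand side is again nonpositive. The same holds for the other side.
Adding the two sides and using \eqref{sums}, we get $1/t\le1$, a contradiction.

\subsection{Proof of part (2)}
Take an integer $\ell>\kappa$ and set $\eps=\kappa/(2\ell)$. Consider the path on
$\{\pm1,\dots,\pm(\ell+1)\}$. The process jumps between $-1$ and $1$ at rate $\eps/2$. On
the other edges it jumps towards the centre at rate $1$, and away from it at rate
$\eta>0$.

At $\eta=0$ the matrix $L$ is block triangular. Its eigenvalues are $0$, $\eps$, and $1$
with multiplicity $2\ell$. The eigenfunction for $\eps$ is
$\mathrm{sign}(x)(1-\eps)^{1-|x|}$. As $\eta\to0$ we thus have $\la_1\to\eps$,
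$\la_2\to1$ and $\la_1\tau_2\to\kappa$, while $\mu$ converges to the uniform measure on
$\{\pm1\}$. The normalized eigenfunction $e_1$ is odd, and its maximum $r$ converges to
$(1-\eps)^{-\ell}$.

Two probability densities in $V_2$ have the form $1+ae_1$ and $1+a'e_1$, with
$|a|,|a'|\le1/r$. Their Gram matrix gives
\[
\Sq(\Lambda)^2=\frac{2+a^2+a'^2}{(a-a')^2}\ge\frac12+\frac2{(a-a')^2}\ge\frac{1+r^2}2 .
\]
Since $(1-\eps)^{-2\ell}>e^\kappa$, it suffices to take $\ell$ large and then $\eta$
small. \qed

\end{document}
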